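\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rank}{rank}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Toric rings, derivations and inseparability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bigdeli, Herzog and Lu expressed the dimension of each graded component of the cotangent module $T^1(R)$ of a toric ring $R$ by the ranks of three matrices. We give a short proof of their formula, over any field, in which no syzygy of the toric ideal is considered. We then give short proofs of their criteria for the edge ring of a bipartite graph to be inseparable or semi-rigid, and of their results on convex polyominoes and on complete bipartite graphs with one edge deleted.
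\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This note is concerned with the infinitesimal deformations of a toric ring $R=K[H]$, which need not be normal. Let $h_1,\ldots,h_n$ generate the affine semigroup $H$. Choose binomials $x^{p_i}-x^{q_i}$, of degrees $b_i\in H$, which generate the toric ideal $I$, and let $A$ be the matrix with rows $p_i-q_i$. The central result of Bigdeli, Herzog and Lu \cite[Section~3]{BHL} is the formula
\[
\dim_K T^1(R)_a=l-l_a-d_a\qquad (a\in\ZZ H).
\]
Here $l$ is the rank of $A$, $l_a$ is the rank of the set of rows with $a+b_i\notin H$, and $d_a$ is the rank of the set of columns with $a+h_j\in H$. Formulas of this kind were found earlier by Buchweitz \cite{B} for monomial curves and by Altmann \cite{A} for normal toric rings. An equivalent formula for arbitrary toric rings was recently proved by Egert and S\"u\ss\ \cite[Theorem~3.3]{ES}.

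In both general proofs the work lies in deciding which values on the generators of $I$ respect all syzygies. In \cite{BHL}, where $K$ has characteristic $0$, the relations among the differentials of the generators are determined degree by degree. In \cite{ES} the homomorphisms $I\to R$ are identified with linear forms on the relation lattice, and the syzygies are controlled by a Gr\"obner basis and Schreyer's theorem.

In Section~1 we show that this step can be omitted. A derivation restricts to a homomorphism on $I$, so it respects the syzygies automatically. If denominators are allowed, every homomorphism arises in this way, because $I$ becomes $(y_1-1,\ldots,y_r-1)$ in suitable Laurent coordinates. The formula is then read off by differentiating a binomial. The underlying principle, that the conormal sequence splits over the smooth locus, is classical. The resulting description by linear forms is that of \cite{A} and \cite{ES}.

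The remaining sections reprove the principal applications in \cite{BHL}. Section~2 shows that a separation gives a non-zero element of $T^1(R)$. Section~3 contains the criterion for the inseparability of a bipartite graph. Instead of comparing spans of cycle vectors we glue two potential functions. This gives the exact dimension of $T^1(R)_{-h_e}$ for an edge $e$, in terms of the components which remain when the ends of $e$ are deleted. Semi-rigidity is characterized in Section~4.

In Section~5 the same gluing lemma decides when a complete bipartite graph with one edge deleted is rigid. It replaces the long case analysis of \cite[Section~7]{BHL}. Portakal \cite{P} has obtained a more general rigidity theorem from Altmann's theory and a study of the faces of the edge cone; neither is needed here.

No result of \cite{BHL} or \cite{ES} is used in our proofs. Besides textbook facts we quote only the generators of the toric ideal of a bipartite graph \cite{OH} and of a convex polyomino \cite{Q}, and these only in the applications.

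\section{The cotangent module of a toric ring}

Let $K$ be any field, $H\subset\ZZ^m$ the monoid generated by $h_1,\ldots,h_n$, and $L$ the kernel of the map $\ZZ^n\to\ZZ H$ which sends the unit vector $\epsilon_j$ to $h_j$. We grade $S=K[x_1,\ldots,x_n]$ by $\deg x_j=h_j$ and write $R=K[H]=S/I$, where $x_j\mapsto t^{h_j}$. The ideal $I=I_L$ is generated by the binomials $f_v=x^{v_+}-x^{v_-}$ with $v\in L$. Inverting the variables, we get
\[
\widetilde S=K[x_1^{\pm1},\ldots,x_n^{\pm1}]\quad\text{and}\quad \widetilde R=\widetilde S/I\widetilde S=K[\ZZ H]\supset R.
\]
Since $I$ annihilates $\widetilde R$, the Leibniz rule shows that any $K$-derivation $S\to\widetilde R$ is $S$-linear on $I$. By definition, $T^1(R)$ is the cokernel of the restriction map $\Der_K(S,R)\to\Hom_S(I,R)$.

\begin{Lemma}\label{extend}
Every $S$-linear map $\varphi\colon I\to\widetilde R$ is the restriction of a $K$-derivation $S\to\widetilde R$.
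\end{Lemma}

\begin{proof}
As $\ZZ^n/L$ is free, a basis $u_1,\ldots,u_r$ of $L$ extends to a basis $u_1,\ldots,u_n$ of $\ZZ^n$. With $y_k=x^{u_k}$ we have $\widetilde S=K[y_1^{\pm1},\ldots,y_n^{\pm1}]$ and $I\widetilde S=(y_1-1,\ldots,y_r-1)$. Extend $\varphi$ to $I\widetilde S$ by localization. The derivation $\sum_{k=1}^r\varphi(y_k-1)\,\partial/\partial y_k$ from $\widetilde S$ to $\widetilde R$ is $\widetilde S$-linear on $I\widetilde S$ and agrees with $\varphi$ on the generators $y_k-1$. Hence it agrees with $\varphi$ on $I$.
\end{proof}

Fix $a\in\ZZ H$. The derivations $S\to\widetilde R$ of degree $a$ are the maps $D_\lambda$, $\lambda\in K^n$, given by $D_\lambda(x_j)=\lambda_jt^{a+h_j}$. For a binomial $x^p-x^q\in I$ of degree $b$ one has
\begin{equation}\label{diff}
D_\lambda(x^p-x^q)=\langle\lambda,p-q\rangle\,t^{a+b}.
\end{equation}
Let $x^{p_i}-x^{q_i}$, $i=1,\ldots,s$, be any binomials generating $I$, and let $b_i$, $A$, $l$, $l_a$, $d_a$ be as in the introduction, the ranks being taken over $K$. We call $\lambda$
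\begin{itemize}
\item \emph{$a$-admissible}, if $\langle\lambda,p_i-q_i\rangle=0$ whenever $a+b_i\notin H$;
\item \emph{$a$-trivial}, if as a linear form on $L$ it agrees with some $\mu\in K^n$ such that $\mu_j=0$ whenever $a+h_j\notin H$.
\end{itemize}
By (\ref{diff}), $\lambda$ is $a$-admissible if and only if $D_\lambda(I)\subset R$. So this notion does not depend on the chosen binomials.

\begin{Theorem}\label{main}
For every $a\in\ZZ H$, the space $T^1(R)_a$ is isomorphic to the space of $a$-admissible vectors modulo the $a$-trivial ones, and
\[
\dim_K\Hom_S(I,R)_a=l-l_a,\qquad \dim_KT^1(R)_a=l-l_a-d_a.
\]
\end{Theorem}

\begin{proof}
By Lemma~\ref{extend}, an element of $\Hom_S(I,R)_a$ is the restriction of a derivation, and hence of the degree $a$ component of that derivation. Thus $\Hom_S(I,R)_a$ consists of the maps $D_\lambda|_I$ with $\lambda$ admissible. By (\ref{diff}),
\[
D_\lambda|_I=0\iff \langle\lambda,L\rangle=0\iff A\lambda=0.
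\]
So $\Hom_S(I,R)_a$ has dimension $(n-l_a)-(n-l)=l-l_a$.

The derivation $D_\mu$ takes values in $R$ if and only if $\mu_j=0$ whenever $a+h_j\notin H$. Therefore $D_\lambda|_I$ is zero in $T^1(R)$ exactly when $\lambda$ is trivial. Moreover $D_\mu|_I\mapsto A\mu$ identifies the image of $\Der_K(S,R)_a$ with the span of the columns of $A$ for which $a+h_j\in H$, and this span has dimension $d_a$.
\end{proof}

In \cite[Theorem~3.1]{BHL} the first formula is stated for the dual of the image of $d\colon I\to\bigoplus_j R\,dx_j$. This dual equals $\Hom_S(I,R)$, since by Lemma~\ref{extend} every homomorphism $I\to R$ vanishes on the kernel of $d$.

\section{Separations of saturated lattices}

Fix $i\in\{1,\ldots,n\}$. Let $\pi$ denote both the map $\ZZ^{n+1}\to\ZZ^n$ which identifies $\epsilon_{n+1}$ with $\epsilon_i$ and the map $S[x_{n+1}]\to S$ which identifies $x_{n+1}$ with $x_i$. We recall \cite[Definition~4.1]{BHL}.

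\begin{Definition}\label{def}
The lattice $L$ is \emph{$i$-separable} if there is a lattice $L'\subset\ZZ^{n+1}$, with $\ZZ^{n+1}/L'$ torsionfree, such that
\begin{enumerate}
\item[(i)] $\rank L'=\rank L$;
\item[(ii)] $\pi(I_{L'})=I_L$;
\item[(iii)] for some minimal generators $f_{w_1},\ldots,f_{w_s}$ of $I_{L'}$, the integer vectors $(w_k(i))_k$ and $(w_k(n+1))_k$ are linearly independent.
\end{enumerate}
If this happens for no $i$, then $L$ and $R$ are \emph{inseparable}.
\end{Definition}

The definition does not depend on $K$. Indeed, $x^p-x^q$ lies in the ideal generated by binomials $x^{p_k}-x^{q_k}$ if and only if $(p,q)$ lies in the monoid congruence generated by the pairs $(p_k,q_k)$. Note also that if these binomials generate $I_L$, then the subgroup $M\subset L$ generated by the $p_k-q_k$ is all of $L$, since every $f_v$ with $v\in L$ then vanishes in $K[\ZZ^n/M]$.

The next statement is \cite[Theorem~4.3]{BHL}. We use the same element of $T^1(R)$, but need not construct the deformation.

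\begin{Proposition}\label{sep}
Let $K$ have characteristic $0$. Suppose that $H$ has no non-zero invertible element and is minimally generated by $h_1,\ldots,h_n$. If $L$ is $i$-separable, then $T^1(R)_{-h_i}\neq0$.
\end{Proposition}

\begin{proof}
By (ii) the binomials $g_k=\pi(f_{w_k})$ generate $I$. Hence the vectors $\pi(w_k)$ generate $L$, while the $w_k$ generate $L'$. By (i), $\pi\colon L'\to L$ is therefore an isomorphism, and we can choose $\lambda\in K^n$ with $\langle\lambda,\pi(w_k)\rangle=w_k(n+1)$ for all $k$.

If $w_k(n+1)\neq0$, then $x_i$ divides a term of $g_k$, so that $\deg g_k-h_i\in H$. Thus $\lambda$ is $(-h_i)$-admissible. Our hypotheses imply that $h_j-h_i\in H$ only for $j=i$. If $\lambda$ were trivial, there would thus be $c\in K$ with $w_k(n+1)=c\,(w_k(i)+w_k(n+1))$ for all $k$. This contradicts (iii).
\end{proof}

\section{Inseparability of bipartite graphs}

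From now on $G$ is a bipartite graph on $U\sqcup V=\{1,\ldots,m\}$, and $R$ is its edge ring. So $H$ is generated by the vectors $h_e=\delta_i+\delta_j$ for the edges $e=\{i,j\}$, where $\delta_1,\ldots,\delta_m$ are the unit vectors of $\ZZ^m$. We write $G-X$ for the deletion of vertices and $G\setminus e$ for the deletion of an edge.

For $\lambda\in K^{E(G)}$ and a walk $W$, let $\lambda(W)$ be the sum of the values $\pm\lambda_e$ along $W$, with the plus sign for the steps from $U$ to $V$. For a cycle $C$ we have $\lambda(C)=\langle\lambda,v(C)\rangle$, where $v(C)\in L$ has alternating entries $\pm1$ along $C$ and is zero elsewhere. The binomial $f_{v(C)}$ has degree $\delta_C=\sum_{i\in V(C)}\delta_i$. The binomials of the induced cycles minimally generate $I$, see \cite{OH}. Hence
\begin{equation}\label{adm}
\text{$\lambda$ is $a$-admissible}\iff\text{$\lambda(C)=0$ whenever $a+\delta_C\notin H$},
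\end{equation}
where $C$ may run either over all cycles or over the induced ones.

We say that $\lambda$ is \emph{exact} on a subgraph $F$ if it vanishes on all cycles of $F$. Equivalently, there is a \emph{potential} $\theta\colon V(F)\to K$ such that $\lambda(W)=\theta(j)-\theta(i)$ for every walk $W$ in $F$ from $i$ to $j$. On a connected graph the potential is unique up to a constant. Let $G_a$ be the subgraph formed by the edges $e$ with $a+h_e\notin H$. The vectors vanishing on $L$ are those which are exact on $G$, and a function on $V(G_a)$ can be extended to $V(G)$. Therefore
\begin{equation}\label{triv}
\text{$\lambda$ is $a$-trivial}\iff\text{$\lambda$ is exact on $G_a$}.
\end{equation}

\begin{Lemma}\label{glue}
Let $i\neq j$ be vertices of a subgraph $F$ such that $F-\{i,j\}$ is connected. If $\lambda$ is exact on $F-i$ and on $F-j$, then it is exact on the graph obtained from $F$ by deleting the edge $\{i,j\}$, if there is one.
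\end{Lemma}

\begin{proof}
After adding a constant to one of them, the two potentials agree on $F-\{i,j\}$, and so they define a function on $V(F)$. Every edge other than $\{i,j\}$ lies in $F-i$ or in $F-j$.
\end{proof}

Let $e=\{i,j\}$ be an edge with $i\in U$. A \emph{branch} at $e$ is a connected component of $G-\{i,j\}$ which contains a neighbour of $i$ and a neighbour of $j$. Let $c(e)$ be the number of branches. Every path from $i$ to $j$ other than $e$ runs through exactly one branch. If $e$ is a chord of a cycle $C$, a \emph{crossing path} is a path which joins the two arcs of $C-\{i,j\}$ and has no inner vertex on $C$. The following theorem contains \cite[Theorem~5.4]{BHL}.

\begin{Theorem}\label{crossing}
We have $\dim_KT^1(R)_{-h_e}=\max\{c(e)-1,0\}$, and the following are equivalent:
\begin{enumerate}
\item[(a)] $T^1(R)_{-h_e}\neq0$;
\item[(b)] $c(e)\geq2$;
\item[(c)] $e$ is a chord of a cycle which has no crossing path;
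\item[(d)] $L$ is $e$-separable.
\end{enumerate}
In {\rm(c)} one may also require that $e$ be the only chord of the cycle.
\end{Theorem}

\begin{proof}
Let $a=-h_e$, so that $G_a=G\setminus e$. If a cycle $C$ contains $i$ and $j$, then the arcs of $C-\{i,j\}$ have an even number of vertices, so $a+\delta_C\in H$. Otherwise $a+\delta_C$ has a negative entry. By (\ref{adm}), $\lambda$ is thus admissible if and only if it is exact on $G-i$ and on $G-j$.

Let $\lambda$ be admissible and $B$ a branch. By Lemma~\ref{glue}, applied to the subgraph induced on $B\cup\{i,j\}$, all paths from $i$ to $j$ through $B$ have the same value $\lambda_B$. A cycle of $G\setminus e$ either misses one of $i,j$, or is made of two such paths and has value $\lambda_B-\lambda_{B'}$. By (\ref{triv}), $\lambda$ is trivial if and only if all $\lambda_B$ are equal. Moreover every family $(\lambda_B)$ occurs: put $\lambda_B$ on the edges from $i$ to $B$, and $0$ elsewhere. This vector is zero on $G-i$. It is exact on $G-j$, since a cycle of $G-j$ through $i$ leaves and enters $i$ in the same component of $G-\{i,j\}$. So $T^1(R)_a$ is $K^{c(e)}$ modulo the constants. This proves the formula and (a)$\Leftrightarrow$(b).

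(b)$\Rightarrow$(c): Shortest paths from $i$ to $j$ through two different branches form a cycle whose only chord is $e$. A crossing path would connect these branches in $G-\{i,j\}$.

(c)$\Rightarrow$(b): Each of the two arcs lies in a branch. If it were the same branch, a shortest path between the arcs inside it would be a crossing path.

(b)$\Rightarrow$(d): As in \cite{BHL}, we cut $G$ along $e$. Let $B$ be a branch, $G_1$ the subgraph induced on $B\cup\{i,j\}$, and $G_2=G-B$. Let $L'$ be the relation lattice of the disjoint union of $G_1$ and $G_2$, and let $\pi$ identify the two copies of $e$. This union has one edge, two vertices and one component more than $G$. So it has the same cycle rank, which is condition (i) of Definition~\ref{def}. A cycle of $G$ lying in neither $G_1$ nor $G_2$ has the chord $e$. Hence the induced cycles of $G$ are those of $G_1$ and of $G_2$, which gives (ii). Both graphs contain a branch, so each copy of $e$ lies on an induced cycle. The two vectors in (iii) are therefore non-zero, and their supports are disjoint.

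(d)$\Rightarrow$(b): Neither condition depends on $K$. Take $K=\QQ$ and apply Proposition~\ref{sep} and (a)$\Rightarrow$(b).
\end{proof}

\begin{Corollary}[{\cite[Corollary~5.6]{BHL}}]
The ring $R$ is separable if and only if $G$ is the union of two subgraphs whose intersection is an edge with its two ends, this edge lying on a cycle in each of them.
\end{Corollary}

\begin{proof}
If $c(e)\geq2$, take the graphs $G_1$ and $G_2$ above. Conversely, the two cycles run through different branches.
\end{proof}

As an application, let $\mathcal P$ be a \emph{convex polyomino}: a finite set of cells of the square grid, connected through common sides, whose rows and columns have no gaps. Its coordinate ring $K[\mathcal P]$ has one variable for each vertex of $\mathcal P$. It has one relation for each rectangle made of cells of $\mathcal P$, namely the $2$-minor of its four corners. By \cite{Q}, these minors generate the toric ideal of the bipartite graph in which a vertical and a horizontal grid line are adjacent if they meet in a vertex of $\mathcal P$.

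\begin{Corollary}[{\cite[Theorem~5.7]{BHL}}]\label{poly}
The ring $K[\mathcal P]$ is inseparable.
\end{Corollary}

\begin{proof}
Let $e$ be a vertex of $\mathcal P$ and let $\lambda$ be $(-h_e)$-admissible. For a rectangle $Y$ in $\mathcal P$, let $\lambda(Y)$ be the alternating sum of $\lambda$ over its corners, starting at the lower left one. This is the sum of the values of the cells of $Y$, and it is zero unless $e$ is a corner of $Y$. So $D_\lambda|_I$ is determined by the values of the cells at $e$, and two of these cells with a common side have opposite values.

The cells of $\mathcal P$ at $e$ are connected through common sides. Otherwise they are just two diagonally opposite cells. Their rows then lie on opposite sides of the vertical line through $e$, and $\mathcal P$ is disconnected. It follows that $\Hom_S(I,R)_{-h_e}$ has dimension at most $1$. It is thus spanned by the non-zero map $\partial/\partial x_e$, and $T^1(R)_{-h_e}=0$.
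\end{proof}

\section{Semi-rigid bipartite graphs}

Following \cite{BHL}, we call $R$ \emph{semi-rigid} if $T^1(R)_{-b}=0$ for all $b\in H$. Two distinct edges of a cycle $C$ have the \emph{same parity} if they belong to the same perfect matching of $C$, that is, if they have the same sign in $v(C)$.

\begin{Theorem}[{\cite[Theorem~6.4]{BHL}}]\label{semi}
If $R$ is inseparable, the following are equivalent:
\begin{enumerate}
\item[(a)] $R$ is not semi-rigid;
\item[(b)] some induced cycle $C$ has two edges $e,f$ of the same parity such that every induced cycle contains both or neither of them.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem~\ref{crossing}, over every field and for every edge $e$,
\begin{equation}\label{mult}
\text{a $(-h_e)$-admissible vector agrees on $L$ with a multiple of $\epsilon_e$.}
\end{equation}

(a)$\Rightarrow$(b): Let $b\in H$, and let $\lambda$ be $(-b)$-admissible and not trivial. Then $\lambda(C)\neq0$ for some induced cycle $C$. All vectors are $0$-trivial, so $b\neq0$, and by (\ref{mult}) $b$ is not a generator of $H$. Hence $b\in h_e+h_f+H$ for some edges $e,f$. By (\ref{adm}), $\lambda$ is admissible for $-h_e$ and for $-h_f$ as well. So on $L$ it is a non-zero multiple both of $\epsilon_e$ and of $\epsilon_f$. Therefore $e$ and $f$ lie on the same cycles, and $C$ is one of these. Again by (\ref{adm}), $\delta_C-h_e-h_f\in H$. As $C$ is induced, this says that $e$ and $f$ are distinct edges of a perfect matching of $C$.

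(b)$\Rightarrow$(a): The vector $\epsilon_e$ vanishes on the induced cycles not containing $f$, so it is $(-h_f)$-admissible. By (\ref{mult}) over $\QQ$ we have $\epsilon_e=c\,\epsilon_f$ on $L$, and evaluation on $C$ gives $c=1$. Thus $e$ and $f$ have the same parity in every cycle through $e$. Hence $\epsilon_e$ is admissible for $a=-h_e-h_f$. It is not trivial, because $G_a=G$ and $\epsilon_e(C)=\pm1$.
\end{proof}

\begin{Corollary}[{\cite[Corollary~6.5]{BHL}}]
The coordinate ring of a convex polyomino fails to be semi-rigid exactly when the polyomino is a single cell.
\end{Corollary}

\begin{proof}
Theorem~\ref{semi} applies by Corollary~\ref{poly}, and the cells are induced $4$-cycles. If there is only one cell, two opposite corners satisfy (b). Conversely, let $e,f$ satisfy (b) and let $Y$ be a cell with corner $e$. By the preceding proof $f$ is the opposite corner of $Y$. A cell sharing a side with $Y$ would contain exactly one of $e,f$. So $Y$ is the only cell.
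\end{proof}

\section{A class of rigid bipartite graphs}

Recall that $R$ is \emph{rigid} if $T^1(R)=0$. Let $1\in U$ and $m\in V$, and let $G$ have all edges between $U$ and $V$ except $\{1,m\}$. The following result contains \cite[Proposition~7.1]{BHL}; in this form it is a case of a theorem of Portakal \cite{P}.

\begin{Theorem}\label{rigid}
Let $|U|,|V|\geq3$. Then $R$ is inseparable, and $R$ is rigid if and only if $|U|,|V|\geq4$.
\end{Theorem}

We first describe $H$, as is done in \cite[Section~7]{BHL}. An element $a\in\ZZ H$ has equal coordinate sums over $U$ and over $V$, so we may put
\[
\sigma(a)=\sum_{i\in U\setminus\{1\}}a_i-a_m=\sum_{j\in V\setminus\{m\}}a_j-a_1.
\]
Let $F$ be the forest formed by the two disjoint stars at $1$ and at $m$. Then $\sigma(h_e)=0$ for $e\in F$, and $\sigma(h_e)=1$ for the other edges. For $a\in\ZZ H$ we have
\begin{equation}\label{cone}
a\in H\iff \sigma(a)\geq0\text{ and } a_i\geq0\text{ for all }i.
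\end{equation}
Necessity is clear. For the converse take $a_i$ copies of each vertex $i$. As $\sigma(a)\geq0$, the copies of $m$ can be matched into those of $U\setminus\{1\}$, and the copies of $1$ into those of $V\setminus\{m\}$. The remaining copies can be matched across the bipartition arbitrarily.

Note also that all induced cycles of $G$ have length $4$, and that $G-X$ is connected as long as at least two vertices remain on each side.

\begin{proof}[Proof of Theorem~\ref{rigid}]
By the last remark $c(e)\leq 1$ for every edge $e$, so $R$ is inseparable.

Suppose that one side has three vertices, say $V=\{j,j',m\}$. As in \cite{BHL}, take $a=\delta_m-\delta_1-\delta_j-\delta_{j'}$. An induced cycle $C$ through $e=\{1,j\}$ has vertices $1,j,i,j'$ for some $i\in U\setminus\{1\}$, and $a+\delta_C=\delta_i+\delta_m\in H$. So $a\in\ZZ H$, and $\epsilon_e$ is $a$-admissible. It is not exact on $G_a=G$. Hence $R$ is not rigid.

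Now let $|U|,|V|\geq4$, so that Lemma~\ref{glue} applies to any two vertices of $G$. Let $a\in\ZZ H$ and let $\lambda$ be $a$-admissible. By (\ref{triv}) we must show that $\lambda$ is exact on $G_a$.

If some $a_i\leq-2$, then $\lambda$ vanishes on all cycles. If $\sigma(a)\leq-2$, then $\lambda$ vanishes on the $4$-cycles $C$ through $1$ or $m$, since these have $\sigma(\delta_C)=1$. Any other $4$-cycle is the sum of the two cycles obtained by replacing one of its vertices in $U$ by $1$, so again $\lambda$ is exact on $G$.

We may thus assume that $\sigma(a)\geq-1$ and $a_i\geq-1$ for all $i$. Let $N=\{i: a_i=-1\}$. Then $\lambda$ is exact on $G-i$ for each $i\in N$. If $N$ contains two non-adjacent vertices, $\lambda$ is exact on $G$ by Lemma~\ref{glue}. Otherwise $N$ is empty, a vertex or an edge. In each case $\lambda$ is exact on the graph $G'$ formed by the edges which do not contain the set $N$; in the last case this is Lemma~\ref{glue}.

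If $\sigma(a)\geq0$, then $G_a=G'$ by (\ref{cone}), and we are done. If $\sigma(a)=-1$, then $G_a=G'\cup F$. Since $N$ has at most one vertex on each side, the two expressions for $\sigma(a)$ show that $1,m\notin N$. So $G_a$ is the forest $F$ if $N$ is empty, it is $G'$ with one pendant edge if $N$ is a vertex, and it is $G'$ if $N$ is an edge. Every cycle of $G_a$ therefore lies in $G'$, and $\lambda$ is exact on $G_a$.
\end{proof}

\end{document}
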